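\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\eqA}{\mathscr{A}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bt}{\mathbf{t}}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Ram}{Ram}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
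\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Bi-Lipschitz triviality of mappings]{Bi-Lipschitz triviality of mappings implies Whitney equisingularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every bi-Lipschitz $\eqA$-trivial family of holomorphic map germs $f_t\colon(X_t,S)\to(\CC^p,0)$ of finite singularity type is Whitney equisingular. The source may be smooth or an \textsc{icis}, the dimensions and the corank are arbitrary, and the germs need not be finitely determined. In particular, the images and the discriminants of such a family are equimultiple. The trivialisations are only required to have a common Lipschitz constant, and may depend discontinuously on $t$. The converse fails already for germs from $\CC^2$ to $\CC^3$.
\end{abstract}

\maketitle

\section{Introduction}

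There are three classical ways to say that the members of a family of map germs $f_t\colon(\CC^n,S)\to(\CC^p,0)$ have the same singularity without being analytically equivalent. The family may be topologically trivial, Whitney equisingular or bi-Lipschitz trivial. Each of the last two properties implies the first one. The first does not imply the second, as was shown by Brian\c{c}on and Speder for functions \cite{BS} and by Ruas and Silva for germs from $\CC^2$ to $\CC^3$ \cite{RS}.

Whitney equisingularity is the notion with the best numerical theory. Gaffney characterised it by means of polar multiplicities \cite{Gaffney}. For corank one germs with $p=n+1$, Gim\'enez Conejero and Nu\~no-Ballesteros reduced these to two sequences of image Milnor numbers, working with mappings on isolated complete intersection singularities (\textsc{icis}) \cite{GN2}. All these invariants are defined through generic linear sections or projections. One would like to know whether their constancy is forced by the metric geometry of the mappings, that is, whether bi-Lipschitz triviality implies Whitney equisingularity.

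The difficulty is that a bi-Lipschitz homeomorphism does not respect linear sections. Moreover, a trivialisation need not be given by Lipschitz vector fields, as the ones constructed in \cite{FR} are, so there is no infinitesimal condition to start from. Nor can one expect to compare the invariants one at a time, since the multiplicity of an analytic set of dimension at least three is not a bi-Lipschitz invariant \cite{BFSV}. The positive results closest to our question are the following. The order of a function is a bi-Lipschitz invariant \cite{RT}, and so is the multiplicity of a set when the Lipschitz constants are close to one \cite{Comte}. Neumann and Pichon showed that constant Lipschitz geometry implies Zariski equisingularity for isolated surface singularities in $\CC^3$ \cite{NP}. For recent work in low dimensions, see \cite{Fernandes} on plane-to-plane germs and \cite{Sampaio2} on the multiplicity of hypersurfaces.

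In this paper we answer the question in all dimensions. Our main result, Theorem~\ref{main}, states that \emph{a bi-Lipschitz trivial unfolding of a germ of finite singularity type is Whitney equisingular}. This covers all $\eqA$-finite germs and all finite germs, of any corank, inside or outside the nice dimensions. It follows that the images, in any codimension, and the discriminants are equimultiple and have constant polar multiplicities (Corollary~\ref{equimult}). In the setting of \cite{GN2}, both sequences of image Milnor numbers are constant (Corollary~\ref{mustar}). Example~\ref{converse} shows that the converse is false. Hence the three notions form a chain
\[
\text{bi-Lipschitz trivial}\ \Longrightarrow\ \text{Whitney equisingular}\ \Longrightarrow\ \text{topologically trivial},
\]
in which neither arrow can be reversed.

For the proof we let $t$ be infinitesimal and look at $f_t$ at infinitesimal scales (Section~\ref{sec:limits}). The germ $f_0$ does not involve $t$, so the only distinguished scales around one of its points are those determined by the coordinates of that point. We call a family of analytic sets \emph{adapted} if it inherits this property through the trivialisation. The main step, in Section~\ref{sec:adapted}, shows that the norm of a mapping already controls the distinguished scales of its graph. We deduce in Section~\ref{sec:operations} that adapted families are stable under normal cones, conormal spaces, singular loci and images. Hence none of these constructions produces a component over $t=0$, and this gives Verdier's condition (Section~\ref{sec:we}).

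Rescaling bi-Lipschitz maps and passing to the limit is an idea used by Sampaio in \cite{Sampaio1}. Valued fields were used to study Whitney's conditions by Halupczok in \cite{Halupczok}. The last step of the proof follows Teissier's principle of specialisation of integral dependence \cite{Teissier}.

\section{Bi-Lipschitz trivial unfoldings}\label{sec:defs}

We use the framework of Mond and Montaldi \cite{MM}. Let $S\subset\CC^N$ be finite and write $T=(\CC,0)$. Consider holomorphic families of germs
\[
g_t\colon(\CC^N,S)\to(\CC^{N-n},0),\qquad f_t\colon(\CC^N,S)\to(\CC^p,0),\qquad t\in T,
\]
such that $g_0$ defines an \textsc{icis} of dimension $n\geq1$. We put $X_t=g_t^{-1}(0)$, we denote the total space by $\cX\subset\CC^N\times T$, and we consider the unfolding
\[
F\colon\cX\to\CC^p\times T,\qquad F(x,t)=(f_t(x),t).
\]
The case of a smooth source is $N=n$.

A point of $X_t$ is \emph{critical} if $(g_t,f_t)$ is not a submersion there. We always assume that $(X_0,f_0)$ has \emph{finite singularity type}, which means that $f_0$ is finite on the critical set. If $n\leq p$, this says that $f_0|_{X_0}$ is finite, and we put $\Sigma=\cX$. If $n>p$, we let $\Sigma$ be the union of $S\times T$ and the critical sets of all the $(X_t,f_t)$. In both cases, $F$ is finite on $\Sigma$ and a submersion outside $\Sigma$.

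\begin{definition}\label{deflip}
The unfolding $F$ is \emph{bi-Lipschitz trivial} if there are a constant $L\geq1$ and neighbourhoods $U$ of $S$ and $V$ of $0$ with the following property. For all small $t$, there are $L$-bi-Lipschitz embeddings $h_t\colon U\to\CC^N$ and $k_t\colon V\to\CC^p$, fixing the points of $S$ and $0$ respectively, such that
\[
L^{-1}|g_0|\leq|g_t\circ h_t|\leq L|g_0|\quad\text{on }U,\qquad
f_t\circ h_t=k_t\circ f_0\quad\text{on }X_0\cap U.
\]
\end{definition}

No regularity in $t$ is assumed. The first condition is empty when the source is smooth. For an \textsc{icis}, it is the metric form of the contact equivalence of its equations.

\begin{definition}[cf. \cite{Gaffney}]
The unfolding $F$ is \emph{Whitney equisingular} if $\cX$ and $\CC^p\times T$ have complex analytic Whitney stratifications which make $F$ a Thom stratified map and have the components of $S\times T$ and $\{0\}\times T$ as strata.
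\end{definition}

We shall check Verdier's condition $(w)$. A pair of complex submanifolds $(A,B)$ satisfies $(w)$ at $b\in B$ if, for each germ of holomorphic vector field $\theta$ tangent to $B$, there is a constant $C$ such that
\[
|\omega(\theta(x))|\leq C\,|\omega|\dist(x,B)
\]
for all $x\in A$ near $b$ and all covectors $\omega$ conormal to $A$ at $x$. For analytic strata, $(w)$ implies Whitney's conditions and holds outside a nowhere dense analytic subset of $B$ (see \cite{Verdier,Teissier}).

\section{Limits at infinitesimal scales}\label{sec:limits}

Fix non-zero complex numbers $t_i\to0$ and a non-principal ultrafilter on the indices. Let $\cR$ be the ultrapower of $\RR_{an}$, the real field with restricted analytic functions. Put $K=\cR[\sqrt{-1}]$ and let $\bt\in K$ be the class of $(t_i)$. The bounded elements of $K$ form the ring of a valuation $v\colon K^\times\to\Lambda$, whose residue map is the standard part $\st$. The group $\Lambda$ is an ordered $\QQ$-vector space, and its non-empty open intervals are uncountable.

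We choose a homomorphism $\gamma\mapsto\delta^\gamma$ from $\Lambda$ to $\cR_{>0}$ with $v(\delta^\gamma)=\gamma$. The valuation of a vector is that of its norm. We write
\[
B(z,\rho)=\{x: v(x-z)\geq\rho\},
\]
so that a larger $\rho$ gives a smaller ball. We use freely that $\cR$ is countably saturated. In particular, if countably many internal properties hold, each for all small enough non-infinitesimal $\lambda>0$, then they all hold for $\lambda=\delta^\epsilon$ whenever $\epsilon>0$ is small enough in $\Lambda$ (\emph{overspill}).

We need two results on $\cR$.
\begin{enumerate}[(a)]
\item If $R$ is an elementary substructure of $\cR$ and $c\in\cR$, then the value group of the elementary substructure generated by $R$ and $c$ is the divisible hull of the value group of the field $R(c)$ \cite[Section 3]{DMM}.
\item A subset of $\Lambda$ which is definable, with parameters, in $\cR$ equipped with $v$ is a finite union of points and intervals \cite[Section 4]{Dries}.
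\end{enumerate}

From now on, $\Gamma$ denotes a countable $\QQ$-subspace of $\Lambda$.

\begin{definition}
A \emph{$\Gamma$-field} is a field $E=R[\sqrt{-1}]$, where $R$ is maximal among the elementary substructures of $\cR$ such that $v(R^\times)\subset\Gamma$.
\end{definition}

For instance, $\CC$ is a $0$-field. By Zorn's lemma, any $\Gamma$-field is contained in a $\Gamma'$-field if $\Gamma\subset\Gamma'$. Note that a holomorphic germ at $S$ takes values in $E$ at the points of $E^N$ infinitely close to $S$.

\begin{lemma}\label{fields}
Let $E$ be a $\Gamma$-field. Then $v(E^\times)=\Gamma$, and every chain of balls $B(b,\rho)$, with $b\in E^N$ and $\rho\in\Gamma$, has a common point in $E^N$.
\end{lemma}

\begin{proof}
Let $c\in\cR\setminus R$. The value group of $R(c)$ is generated by $v(R^\times)$ and the values $v(c-b)$, $b\in R$. Thus, by maximality and (a), there is $c^*\in R$ with $v(c-c^*)\notin\Gamma$. If $v(c)$ were in $\Gamma\setminus v(R^\times)$, we would have $v(c-c^*)=\min\{v(c),v(c^*)\}\in\Gamma$. This proves the first claim.

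For the second one, we may argue in each real coordinate. The chain is countable, so it has a common point $c\in\cR$. If $c\notin R$, then $c^*$ is also a common point. Indeed, $v(c^*-b)<\rho\leq v(c-b)$ would give $v(c-c^*)=v(c^*-b)\in\Gamma$.
\end{proof}

By a \emph{family} we mean a reduced analytic subset $\cY$ of $(\CC^N,S)\times T\times\CC^m$, with coordinates $(x,t,w)$, whose equations are homogeneous polynomials in $w$. We allow $m=0$. A family has finitely many irreducible components. It is \emph{horizontal} if none of them lies in $\{t=0\}$, and then its \emph{relative dimension} is $\dim\cY-1$. We denote its fibres by $Y_t$, and its fibre over $\bt$ by $Y\subset K^N\times K^m$.

Let $\cY$ be horizontal, of pure relative dimension $d$. Let $a(x,t)$ be a holomorphic germ with values in $\CC^r$, from which we allow a constant of $K^r$ with bounded entries to be subtracted. We abbreviate $a(x,\bt)$ to $a(x)$. For $z\in K^N$ infinitely close to $S$ and $\rho,\eta\in\Lambda$ with $\rho>0$, we define
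\begin{align*}
Y(z,\rho)&=\st\big\{\big(\delta^{-\rho}(x-z),\,w\big):(x,w)\in Y\big\},\\
Z(z,\rho,\eta)&=\st\big\{\big(\delta^{-\rho}(x-z),\,w,\,\delta^{-\eta}a(x)\big):(x,w)\in Y\big\},
\end{align*}
where $\st$ is applied to the bounded points. The coordinates on $Z(z,\rho,\eta)\subset\CC^{N+m+r}$ are called $(x,w,y)$. A set is \emph{$x$-conic}, or \emph{$y$-conic}, if it is invariant under the scalings of $x$, or of $y$.

When $a$ is holomorphic, we denote by $\widehat\cY$ the fibre over $\mu=0$ of the closure of
\begin{equation}\label{defspace}
\big\{(x,t,w,a(x,t)/\mu,\mu):(x,t,w)\in\cY,\ \mu\neq0\big\}.
\end{equation}
This is the \emph{normal cone} of $a$ in $\cY$. It is a family of pure dimension $d+1$, with $(w,y)$ in the place of $w$, but it need not be horizontal.

\begin{lemma}\label{limits}
With this notation:
\begin{enumerate}[(i)]
\item $Z(z,\rho,\eta)$ is empty or algebraic of pure dimension $d$.
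\item Given $\alpha,\beta\in\QQ$, for all small enough $\epsilon>0$ in $\Lambda$ we have
\[
Z(z,\rho+\alpha\epsilon,\eta+\beta\epsilon)=\lim_{\lambda\to0^+}\big\{(\lambda^{-\alpha}x,w,\lambda^{-\beta}y):(x,w,y)\in Z(z,\rho,\eta)\big\}.
\]
\item For fixed $z$ and $\rho$, the set $Z(z,\rho,\eta)$ is $y$-conic except for finitely many $\eta$, and it is constant on the complementary intervals. The same holds with the roles of $(y,\eta)$ and $(x,\rho)$ exchanged.
\item $Z(z,\rho,\eta)=Y(z,\rho)\times\{0\}$ for $\eta<0$. If $a$ is holomorphic, then $Z(z,\rho,\eta)=\widehat Y(z,\rho)$ for all large $\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The set is a Hausdorff limit of affine rescalings of the graphs over the $Y_{t_i}$. These are analytic of pure dimension $d$ in balls whose radii tend to infinity. The graphs belong to a family definable in $\RR_{an}$, so their numbers of isolated intersection points with affine subspaces are uniformly bounded. Hence the volume of the rescaled graphs in a ball of radius $R$ is at most $CR^{2d}$. By the theorems of Bishop and Stoll (see \cite{Chirka}), the limit is analytic of pure dimension $d$, and it is algebraic.

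(ii) Use the Hausdorff distance in the one point compactification. For each $j\geq1$ and all small non-infinitesimal $\lambda$, the graph rescaled by $\lambda^{-\alpha}\delta^{-\rho}$ and $\lambda^{-\beta}\delta^{-\eta}$ is within $1/j$ of the right-hand side. Now apply overspill.

(iii) By (ii), the set is constant and $y$-conic on a small open interval at each side of any $\eta$. Being $y$-conic, and being equal to a given algebraic cone, are definable conditions on $\eta$. So the claim follows from (b). The other case is the same.

(iv) The first claim holds because $a$ is bounded. For small $t\neq0$, the fibre $\widehat Y_t$ has dimension at most $d$, so it contains no component of the fibre over $t$ of the closure of \eqref{defspace}. Hence the graph of $a/\mu$ over $Y_{t_i}$ tends to $\widehat Y_{t_i}$ as $\mu\to0$. It is enough to take $|\mu|\leq\mu_i$, with $\mu_i$ small enough for each $i$.
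\end{proof}

Taking $r=0$, we get the corresponding statements for $Y(z,\rho)$.

\section{Adapted families}\label{sec:adapted}

Assume from now on that $F$ is bi-Lipschitz trivial. The sequence $(h_{t_i})$ defines a map $h$ on the set of points of $K^N$ infinitely close to $S$. It is a bijection of this set, by invariance of domain, and $v(h(x)-h(x'))=v(x-x')$. For a $\Gamma$-field $E$, put
\[
M_E=\{h(c): c\in E^N\text{ is infinitely close to }S\}.
\]
This set grows with $E$. By Lemma~\ref{fields}, and since $\CC\subset E$, it has the following properties.
\begin{enumerate}[(M1)]
\item $S\subset M_E$, and $v(z-z')\in\Gamma\cup\{\infty\}$ for all $z,z'\in M_E$.
\item If $z\in M_E$, $0<\rho\in\Gamma$ and $s\in\CC^N$, then $\st(\delta^{-\rho}(z'-z))=s$ for some $z'\in M_E$.
\item Every chain of balls $B(z,\rho)$, with $z\in M_E$ and $0<\rho\in\Gamma$, has a common point in $M_E$.
\end{enumerate}
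In the same way, $(k_{t_i})$ gives sets $M'_E\subset K^p$. On a power of $\CC^N$ we use the corresponding power of $M_E$. The definitions and results on families below apply in all these spaces.

\begin{definition}\label{adapted}
A family $\cY$ is \emph{adapted} if it is horizontal and each of its irreducible components has the following property: its limit $Y(z,\rho)$ is $x$-conic for every $\Gamma$, every $\Gamma$-field $E$, every $z\in M_E$ and every $\rho>0$ not in $\Gamma$.

Let $E_0$ be a $\Gamma_0$-field. A map $a$ as in Section~\ref{sec:limits} is \emph{adapted on $\cY$ over $E_0$} if $v(a(z))\in\Gamma\cup\{\infty\}$ whenever $E\supset E_0$ is a $\Gamma$-field, $z\in M_E$ and $(z,0)\in Y$. We do not mention $E_0$ when it is $\CC$.
\end{definition}

If $\cY$ has pure dimension, it is enough to check the condition on $\cY$ itself, because the limit of a component is a union of components of the limit. Clearly, the ambient space is adapted.

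The \emph{width} of an irreducible subvariety of $\CC^{N+m+r}$ is the dimension of its projection to the $x$-space. By the projection of a variety we always mean the closure of its image.

\begin{proposition}\label{key}
Let $\cY$ be adapted, of pure relative dimension $d$, and let $a$ be adapted on $\cY$ over $E_0$. Let $E\supset E_0$ be a $\Gamma$-field, $z\in M_E$ and $\rho>0$.
\begin{enumerate}[(A)]
\item If $\rho\in\Gamma$ and $\eta\notin\Gamma$, then every component of $Z(z,\rho,\eta)$ is $y$-conic.
\item If $\rho\notin\Gamma$, then every component of $Z(z,\rho,\eta)$ is invariant under $(x,w,y)\mapsto(\lambda x,w,\lambda^\sigma y)$ for all $\lambda>0$. Here $\sigma$ is the rational number such that $\eta-\sigma\rho\in\Gamma$ if there is one, and any rational number otherwise.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $(A_k)$ be statement (A) for the components of width at least $k$. Let $(B_k)$ be statement (B) for the same components, together with the claim that the components of width $k-1$ project to cones in the $x$-space. Both are understood for all $\Gamma$, $E$, $z$, $\rho$ and $\eta$. Since $(A_{N+1})$ is vacuous, it is enough to prove that $(A_k)$ implies $(B_k)$, and that together they imply $(A_{k-1})$.

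\medskip
\emph{Step 1: $(A_k)$ implies $(B_k)$.} Enlarging $E$, we get from $(A_k)$ that, for any $\rho'>0$,
\begin{equation}\label{walls}
\begin{gathered}
\text{if $Z(z,\rho',\eta')$ has a component of width $\geq k$}\\
\text{which is not $y$-conic, then $\eta'\in\Gamma+\QQ\rho'$.}
\end{gathered}
\end{equation}
Fix $\rho\notin\Gamma$ and write $Z_\eta=Z(z,\rho,\eta)$. We let $\eta$ increase through the finitely many points and intervals of Lemma~\ref{limits}(iii). On an interval, $Z_\eta$ is $y$-conic, so the invariance in (B) just means being $x$-conic. On the first interval, $(B_k)$ holds by Lemma~\ref{limits}(iv), as $\cY$ is adapted.

Suppose that $(B_k)$ holds at a value $\eta$. Each component on the next interval is a component of the limit, under $y\mapsto y/\lambda$, of a component $C$ of $Z_\eta$. It has all the scaling invariances of $C$, and its projection to the $x$-space lies in that of $C$. So $(B_k)$ holds on the next interval.

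It remains to pass from an interval to its right end $\eta$. Let $C$ be a component of $Z_\eta$ and let $Q$ be its projection to the space of the variables $q=(x,w)$. The limit $C^-$ of $C$ under $y\mapsto\lambda y$, as $\lambda\to0$, is a union of components of $Z_{\eta-\epsilon}$. It lies over $Q$ and contains $Q\times\{0\}$, so one of its components has projection $Q$. This settles the case of width $k-1$.

Assume that $C$ has width at least $k$. Then $Q$ is $x$-conic. If $C$ is $y$-conic, then $C=C^-$ and we are done. So, by \eqref{walls}, we may assume that $\eta-\sigma\rho\in\Gamma$ with $\sigma\in\QQ$.

Put $e=d-\dim Q$ and take a general linear map $\pi\colon\CC^r\to\CC^e$. The general fibre of $C^-\to Q$ is a cone of dimension at most $e$. Hence
\[
P=\{q\in Q:(q,y)\in C^-\text{ for some }y\in\ker\pi\setminus\{0\}\}
\]
is a proper closed subset of $Q$.

We claim that each component $D$ of $P$ of codimension one in $Q$ is $x$-conic. It is a component of the analogous set for some component $C_1$ of $C^-$. If $C_1$ has width at least $k$, the claim is clear. Otherwise, the projection of $D$ to the $x$-space has dimension at most $k-1$, so it has positive codimension in the projection of $Q$. If this codimension is one, the projection of $D$ equals that of $C_1$, which is a cone, and $D$ is a component of its preimage in $Q$. If it is larger, then $D$ is a component of the locus where the fibres of $Q\to\CC^N$ have more than the generic dimension. In both cases $D$ is $x$-conic.

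Let $Q^\circ$ be the regular part of $Q$ with these divisors removed. It is smooth and $x$-conic. Near any $q\notin P$ we have an estimate $|y|\leq\mathrm{const}\cdot(1+|\pi y|)$ on $C$, by the definition of $P$. Thus $(q,y)\mapsto(q,\pi y)$ is finite on $C$ over $Q\setminus P$, say of degree $\nu$. The characteristic polynomial
\[
\chi_l(q,u,\zeta),\qquad u\in\CC^e,
\]
of the coordinate $y_l$ is monic of degree $\nu$ in $\zeta$, and has total degree $\nu$ in $(u,\zeta)$. Its coefficients are regular on $Q^\circ\setminus P$, hence on $Q^\circ$.

We shall use the following consequence of the continuity of roots. Suppose that $x$ and $y$ are rescaled by powers of $\lambda$ in such a way that the corresponding monic polynomials converge for all $l$. Then, over $Q^\circ$, the limit of $C$ is finite over $Q^\circ\times\CC^e$, and its image by $(q,\pi y,y_l)$ is the zero set of the limit of $\chi_l$. In particular, each of its components which meets $Q^\circ\times\CC^r$ has projection $Q$.

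Decompose $\chi_l=\sum\chi_{l,i,j}$, where $\chi_{l,i,j}$ is homogeneous of degree $i\in\mathbb Z$ for the scaling of $x$ and of degree $\nu-j$ in $(u,\zeta)$. The terms with $j=0$ define the image of $C^-$ over $Q^\circ$. This image is $x$-conic and the polynomial is monic, so these terms have $i=0$. If there are non-zero terms with $j>0$, let $\sigma_+$ and $\sigma_-$ be the largest and the smallest ratio $i/j$ among them, over all $l$.

Rescale $C$ by $(\lambda x,w,\lambda^{\sigma_+}y)$ and let $\lambda\to0$. The term $\chi_{l,i,j}$ is multiplied by $\lambda^{\sigma_+j-i}$. So all the polynomials converge, and one of the limits is not homogeneous in $(u,\zeta)$. Therefore the limit of $C$ has a component with projection $Q$ which is not $y$-conic. By Lemma~\ref{limits}(ii) and \eqref{walls},
\[
\eta-\sigma_+\epsilon\in\Gamma+\QQ(\rho-\epsilon)
\]
for all small $\epsilon>0$. Choose $\epsilon\notin\Gamma+\QQ\rho$. Since $\eta\in\Gamma+\QQ\rho$, the coefficient of $\rho-\epsilon$ must be $\sigma_+$. Hence $\eta-\sigma_+\rho\in\Gamma$, that is, $\sigma_+=\sigma$. Letting $\lambda\to\infty$, we get $\sigma_-=\sigma$ in the same way.

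Thus $i=\sigma j$ in every non-zero term. The equations $\chi_l(q,\pi y,y_l)=0$, for $l=1,\dots,r$, then define a subset of $Q^\circ\times\CC^r$ of dimension $d$ which is invariant under $(\lambda x,w,\lambda^\sigma y)$. As $C$ is the closure of one of its components, $C$ is invariant too.

\medskip
\emph{Step 2: $(A_k)$ and $(B_k)$ imply $(A_{k-1})$.} Let $\rho\in\Gamma$ and $\eta\notin\Gamma$, and suppose that $Z=Z(z,\rho,\eta)$ has a component $C$ of width $k-1$ which is not $y$-conic. Take a general point $(s,w,y)$ of $C$, and let $A$ be a component through $(w,y)$ of the fibre $Z_s\subset\CC^{m+r}$. Then $A$ has dimension $d-k+1$ and is not $y$-conic.

Let $M$ be the set of $z'\in M_E$ such that $\st(\delta^{-\rho}(z'-z))=s$. It is not empty, by (M2). For $z'\in M$ and $\rho'>\rho$ we have
\[
Z(z',\rho',\eta)\subset\CC^N\times Z_s.
\]
Call the ball $B(z',\rho')$ \emph{essential} if the projection of $Z(z',\rho',\eta)$ to $\CC^{m+r}$ contains $A$. This depends only on the ball.

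For an essential ball, some component $C'$ has projection exactly $A$, and its width is at least $d-\dim A=k-1$. Suppose that the width were at least $k$. If $\rho'\in\Gamma$, then $C'$ would be $y$-conic by $(A_k)$. If $\rho'\notin\Gamma$, then $(B_k)$ would apply with some $\sigma\neq0$, because $\eta\notin\Gamma$. In both cases $A$ would be $y$-conic. Hence
\[
C'=H\times A,\qquad\dim H=k-1.
\]
Moreover, $0\in H$ if $\rho'\notin\Gamma$, by $(B_k)$.

Fix $z'\in M$ and consider the set $I$ of those $\rho'>\rho$ for which $B(z',\rho')$ is essential. It is an initial segment of $(\rho,\infty)$. By Lemma~\ref{limits}(ii):
\begin{itemize}
\item $I$ is not empty, because $Z(z',\rho,\eta)$ contains $\{0\}\times A$.
\item For the same reason, if $\rho'\in I$ and $0\in H$, then $\rho'+\epsilon\in I$ for small $\epsilon>0$.
\item If $\rho'>\rho$ and $(\rho,\rho')\subset I$, then $\rho'\in I$, because a limit of scalings of $x$ cannot enlarge the projection to $\CC^{m+r}$.
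\end{itemize}
Furthermore, $I$ is bounded. Otherwise, as $y$ does not vanish identically on $A$, there would be points $(x,w)\in Y$ with $v(a(x))=\eta$ and $x$ arbitrarily close to $z'$. Then $(z',0)\in Y$ and $v(a(z'))=\eta\notin\Gamma$, which is impossible because $a$ is adapted.

By Lemma~\ref{limits}(iii), it follows that $I$ has a maximum $\rho(z')$, and that $\rho(z')\in\Gamma$. By (M3), any chain of balls of the form $B(z',\rho(z'))$ has a common point $z^*\in M$, and then $B(z^*,\rho(z^*))$ is contained in all of them. By Zorn's lemma, there is a minimal ball $B(z',\rho(z'))$ of this form.

Take a point of its variety $H$, and a point $z''\in M$ over it as in (M2). Then $Z(z'',\rho(z'),\eta)$ contains $\{0\}\times A$, so $\rho(z'')>\rho(z')$. This contradicts minimality.
\end{proof}

\section{Operations on adapted families}\label{sec:operations}

The first consequence of Proposition~\ref{key} is that nothing new appears over $t=0$ when we blow up an adapted map.

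\begin{lemma}\label{cone}
Let $\cY$ be adapted and let $a$ be holomorphic and adapted on $\cY$. Then the normal cone $\widehat\cY$ is adapted. So are the projections of its components to the $(x,t,w)$-space and to the $(x,t)$-space, and the zero set of $a$ in $\cY$.
\end{lemma}

\begin{proof}
We may assume that $\cY$ is irreducible, of relative dimension $d$. Suppose that $\widehat\cY$ has a component $W$ inside $\{t=0\}$, lying over the germ at $z\in S$. The set
\[
W'=\lim_{\lambda\to0}\{(\lambda^{-1}(x-z),w,y):(x,w,y)\in W\}
\]
has dimension $d+1$. Each point of $W$ is the limit of an analytic arc in \eqref{defspace} along which $t$ is not identically zero. Evaluating the arc at $t=\bt$, we see that this point is the standard part of some $(x,w,a(x)/\mu)$, with $(x,w)\in Y$ and $\mu\neq0$ infinitesimal.

Hence, given $P\in W'$ and $j\geq1$, the following holds for all small non-infinitesimal $\lambda$: there are $(x,w)\in Y$ and $0<|\mu|<\lambda^j$ such that
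\[
\big|\big(\lambda^{-1}(x-z),w,a(x)/\mu\big)-P\big|<1/j.
\]
By overspill, this holds for a single $\lambda=\delta^\rho$ with $\rho>0$, for all $j$ and all $P$ in a countable dense subset of $W'$. By saturation, for each such $P$ we may use the same $(x,w,\mu)$ for all $j$. Then $\eta=v(\mu)$ is larger than every element of $\QQ\rho$.

Now apply Proposition~\ref{key}(A) with $\Gamma=\QQ\rho$, and Lemma~\ref{limits}(iii). They show that $Z(z,\rho,\eta)$ is one and the same $y$-conic set for all such $\eta$. This set contains $W'$ and has dimension at most $d$, a contradiction. So $\widehat\cY$ is horizontal.

For $z\in M_E$ and $\rho\notin\Gamma$, the set $\widehat Y(z,\rho)$ is $x$-conic by Lemma~\ref{limits}(iv) and Proposition~\ref{key}(B). Thus $\widehat\cY$ is adapted.

A component of $\widehat\cY$ is a cone in $y$ and in $w$. Its projections are therefore its intersections with $\{y=0\}$ and with $\{w=0,y=0\}$, and their limits are the same intersections of its limit. So they are adapted. Finally, the zero set of $a$ is the union of the first projections.
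\end{proof}

Let $\cY$ and $\cY'$ be adapted, with $m=0$. Their fibre product over $T$ is adapted, since the limit of a product is the product of the limits. The map $x-x'$ is adapted, by (M1). An adapted family lying over the diagonal is also adapted as a family over $\CC^N$. Hence $\cY\cap\cY'$ is adapted, by Lemma~\ref{cone}.

If $\cY$ has pure dimension, we denote by $\Crit(\cY)$ the set of points where $\cY$ is singular or $t|_\cY$ is not a submersion. The \emph{relative conormal space} $\cC(\cY)$ is the closure of the set of $(x,t,\xi)$ such that $(x,t)\in\cY\setminus\Crit(\cY)$ and the covector $\xi$ vanishes on $T_xY_t$.

\begin{lemma}\label{conormal}
If $\cY$ is adapted and irreducible, with $m=0$, then $\cC(\cY)$ is adapted.
\end{lemma}

\begin{proof}
Let $d$ be the relative dimension. Consider the normal cone of $(x_1-x_0,\dots,x_d-x_0)$ in the fibre product of $d+1$ copies of $\cY$. One of its components is the closure $\mathcal V$ of the set of $(x,t,u_1,\dots,u_d)$ with $(x,t)\notin\Crit(\cY)$ and $u_i\in T_xY_t$. So $\mathcal V$ is adapted.

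By density, limits can be computed using only points outside $\Crit(\cY)$. Taking orthonormal bases of the tangent spaces, we see that $(x,\xi)$ is in the limit of $\cC(\cY)$ at $(z,\rho)$ if, and only if, the limit of $\mathcal V$ contains some $(x,u_1,\dots,u_d)$ with the $u_i$ independent and killed by $\xi$. Hence the first limit is $x$-conic whenever the second one is.
\end{proof}

Next we show that an adapted family has adapted equations. They are the classical equations obtained from its Chow form.

\begin{lemma}\label{equations}
Let $\cY$ be adapted and irreducible, with $m=0$ and relative dimension $d<N$. There are holomorphic maps $c_\cY$ and $b_\cY$, adapted on the ambient space, whose zero sets are $\cY$ and $\Crit(\cY)$. The components of $c_\cY$ generate the ideal of $\cY$ outside $\Crit(\cY)$. In particular, $\Crit(\cY)$ is adapted.
\end{lemma}

\begin{proof}
Take a linear map $\pi_0\colon\CC^N\to\CC^d$ whose kernel meets the tangent cone of $Y_0$ only at $0$. For $\pi$ near $\pi_0$ and a linear form $\ell$, put
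\[
G(x,t,\pi,\ell)=\prod_j\ell(x-x_j).
\]
Here the $x_j$ are the points of $Y_t$ with $\pi x_j=\pi x$, counted with the local degrees of the finite map $(\pi,t)|_\cY$. The function $G$ is holomorphic. Let $c=c_\cY$ be a finite list of its Taylor coefficients with respect to $(\pi,\ell)$ which generates the ideal of all of them. Then $G$ belongs to the ideal generated by $c$, and the zero set of $c$ is $\cY$.

Fix a point of $\cY$ and take $\pi$ and $\ell$ general. Outside $\Crit(\cY)$, the local degree is one and $G$ is a unit times $\ell(x-x_1)$. These functions generate the ideal of $\cY$ as $\ell$ varies. On $\Crit(\cY)$, the local degree is at least two, so $G$ vanishes to order at least two in $x$. Hence $\Crit(\cY)$ is the zero set of the list $b=b_\cY$ formed by the $c_l$ and the $(\partial c_l/\partial x_i)^2$.

Let $z\in M_E$ with $c(z)\neq0$. The standard part of $G(z,\bt,\pi,\ell)/|c(z)|$ is a holomorphic function of $(\pi,\ell)$, and it is not identically zero. So, for general complex $\pi$ and then general $\ell$,
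\[
v(c(z))=v(G(z,\bt,\pi,\ell))=\sum_jv(z-x_j).
\]
By Lemma~\ref{limits}(iii), there are only finitely many cones among the sets $Y(z,\rho)$. We may assume that $\ker\pi$ meets each of them at most at $0$. If $\rho=v(z-x_j)$ is positive and finite, then $Y(z,\rho)$ contains a non-zero point of $\ker\pi$, so it is not a cone and $\rho\in\Gamma$. Thus $c$ is adapted.

Finally, put $v_0=v(c(z))$ and $v_1=v(\partial_xc(z))$, so that $v(b(z))=\min\{v_0,2v_1\}$. It remains to see that $v_1\in\Gamma$ when $0<2v_1<v_0$. Choose $\rho\notin\Gamma+\QQ v_1$ with $v_1<\rho<v_0-v_1$, and a $(\Gamma+\QQ\rho)$-field $E'\supset E$. By (M2), with $s$ general, and Taylor's formula, there is $z'\in M_{E'}$ such that $v(c(z'))=v_1+\rho$. Hence $v_1\in\Gamma+\QQ\rho$, and the choice of $\rho$ gives $v_1\in\Gamma$.
\end{proof}

We can now pass between the source and the target. For an irreducible $\cY\subset\Sigma$, let $\Ram(\cY)$ be the set of points at which $F|_\cY$ is not locally injective.

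\begin{lemma}\label{images}
The following families are adapted:
\begin{enumerate}[(i)]
\item $\cX$, $\Sigma$, and $F^{-1}(\cS)$ for any adapted $\cS\subset\CC^p\times T$;
\item $F(\cY)$ and $\Ram(\cY)\subsetneq\cY$, for any irreducible adapted $\cY\subset\Sigma$.
\end{enumerate}
Moreover, the irreducible adapted families of relative dimension zero in the source and in the target are exactly the components of $S\times T$ and $\{0\}\times T$.
\end{lemma}

\begin{proof}
We begin with the last claim. The axes are adapted, by (M1). Any other horizontal curve has a point $x\in Y$ such that $\rho=v(x-z)$ is positive and finite, where $z$ is its base point. Then $Y(z,\rho)$ is a finite set with a non-zero point, so Definition~\ref{adapted} fails for $\Gamma=0$.

(i) Let $z=h(c)\in M_E$. By Definition~\ref{deflip}, $v(g_\bt(z))=v(g_0(c))\in\Gamma\cup\{\infty\}$. So $\cX$ is adapted, by Lemma~\ref{cone}. If $z\in X$, then $g_0(c)=0$ and $f_\bt(z)=k(f_0(c))$. Hence
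\begin{equation}\label{nets}
f_\bt(M_E\cap X)\subset M'_E.
\end{equation}
It follows that $c_\cS\circ F$ is adapted on $\cX$ for every irreducible adapted proper subset $\cS$ of the target. So preimages are adapted.

It also follows that $f_t(x)-f_t(x')$ is adapted on $\cX\times_T\cX$. Hence $\cY\times_F\cY$ is adapted for every adapted $\cY\subset\cX$. Suppose that $n>p$. Then $F$ is flat with smooth general fibre, so $\cX\times_F\cX$ is a reduced complete intersection. By the Jacobian criterion, it is smooth over $T$ at $(x,x,t)$ exactly when $x$ is not critical for $(X_t,f_t)$. Now $\Crit(\cX\times_F\cX)$ is the union of the sets $\Crit$ of its components and of their pairwise intersections. It is therefore adapted, and so is its intersection with the diagonal. Thus $\Sigma$ is adapted.

(ii) As $F|_\cY$ is finite, the diagonal is a component of $\cY\times_F\cY$. Its intersection with the other components is $\Ram(\cY)$, which is therefore adapted and different from $\cY$.

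The family $F(\cY)$ is irreducible and horizontal. Let $E$ be a $\Gamma$-field, let $y_0\in M'_E$, and let $\eta>0$ be outside $\Gamma$. By \eqref{nets} and (M1), the map $a=f_\bt-y_0$ is adapted on $\cY$ over $E$. Let $z\in S$ be the base point of $\cY$. Since $F|_\cY$ is finite, we have $|x-z|^j\leq|F(x,t)|$ on $\cY$ for some $j$. Hence, for all small $\rho>0$, the points of $Y$ which are mapped into $B(y_0,\eta)$ lie in $B(z,\rho)$. The limit of $F(\cY)$ at $(y_0,\eta)$ is then the image of $Z(z,\rho,\eta)$ in the $y$-space.

Choose such a $\rho$ outside $\Gamma+\QQ\eta$. Then $\eta\notin\Gamma+\QQ\rho$. By Proposition~\ref{key}(A), applied to a $(\Gamma+\QQ\rho)$-field containing $E$, the set $Z(z,\rho,\eta)$ is $y$-conic. So its image is a cone, as required.
\end{proof}

\section{Whitney equisingularity}\label{sec:we}

We first show that Verdier's condition can only fail along adapted families.

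\begin{proposition}\label{verdier}
Let $\cY\not\subset\cS$ be irreducible adapted families, with $m=0$. There is an adapted family $\cW(\cY,\cS)\subsetneq\cS$, containing $\Crit(\cS)$, such that $(\cY_{\mathrm{reg}},\cS)$ satisfies $(w)$ at all points of $\cS\setminus\cW(\cY,\cS)$.
\end{proposition}

\begin{proof}
If $\cY$ is the ambient space, there is no condition to check. Otherwise, let $\cC=\cC(\cY)$ and let $\mathbb P\cC$ be its projectivisation. Over $\cY\setminus\Crit(\cY)$, each relative conormal $\xi$ determines a unique $\tau$ such that $\omega=\xi+\tau\,dt$ is conormal to $\cY$. In a chart $\xi_j\neq0$, the function $\tau/\xi_j$ is meromorphic on $\mathbb P\cC$.

We claim that it is holomorphic on the normalisation. It is locally bounded over small $t\neq0$, because there $t$ is a submersion on the strata of a Whitney stratification of $\cY$. So a polar divisor would be a component of $\{t=0\}$ lying over $\Crit(\cY)$. It would then give a component of the zero set of $b_\cY$ in $\cC$. But this zero set is horizontal, by Lemmas~\ref{cone}, \ref{conormal} and~\ref{equations}. This proves the claim.

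Consider the normal cone of $c_\cS$ in $\cC$. Let $\cW(\cY,\cS)$ be the union of $\Crit(\cS)$ and of those projections of its components to the $(x,t)$-space which are different from $\cS$. It is adapted, by the same lemmas.

Let $s\in\cS\setminus\cW(\cY,\cS)$ and let $\theta$ be a holomorphic vector field near $s$ tangent to $\cS$. On the normalised blow-up of $\mathbb P\cC$ along $c_\cS$, consider the functions
\[
\varphi=\frac{\omega(\theta)}{\xi_j\,c_l}
\]
in the charts where $\xi_j\neq0$ and the component $c_l$ of $c_\cS$ generates the ideal. By the claim, they can only have poles along the exceptional divisor. Each component of this divisor which meets the fibre over $s$ dominates $\cS$. Since $|c_\cS|$ is comparable to the distance to $\cS$ near $s$, and $(w)$ holds at a general point of $\cS$, the functions $\varphi$ are bounded near a general point of such a component. Hence they have no poles near the fibre over $s$. This fibre is compact, so $|\omega(\theta)|\leq C|\xi||c_\cS|$ near $s$. This gives $(w)$.
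\end{proof}

We are ready to prove the main result.

\begin{theorem}\label{main}
Let $f_t\colon(X_t,S)\to(\CC^p,0)$ be a one parameter family of holomorphic map germs, where $X_0$ is smooth or an \textsc{icis}, of dimension $n\geq1$, and $(X_0,f_0)$ has finite singularity type. If the unfolding $F$ is bi-Lipschitz trivial, then it is Whitney equisingular. Moreover, the stratifications can be chosen to satisfy $(w)$, with $t$ a submersion on every stratum.
\end{theorem}

\begin{proof}
We carry out the usual construction of a stratification of a mapping (cf. \cite[Chapter I]{GWPL}) inside the class of adapted families. We define adapted families
\[
\CC^p\times T=\cD^p\supset\cD^{p-1}\supset\dots\supset\cD^0\supset\cD^{-1}=\varnothing,
\]
with $\cD^d$ of relative dimension at most $d$. We put $\cX^d=F^{-1}(\cD^d)$ and $\Sigma^d=\Sigma\cap\cX^d$. These are adapted by Lemma~\ref{images}, and $\Sigma^d$ has relative dimension at most $d$.

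Given $\cD^p,\dots,\cD^d$, with $d\geq1$, let $\cD^{d-1}$ be the union of $\{0\}\times T$ and of the following sets, where those in the source are replaced by their images under $F$:
\begin{enumerate}[(1)]
\item the components of $\cD^d$ and of $\Sigma^d$ of relative dimension less than $d$, and the intersections of two different components of $\cD^d$ or of $\Sigma^d$;
\item for each component $\cS$ of $\cD^d$, the sets $\Crit(\cS)$ and $\cW(\cY,\cS)$, where $\cY\not\subset\cS$ runs over the components of the $\cD^e$ with $e\geq d$;
\item for each component $\cS$ of $\Sigma^d$, the sets $\Crit(\cS)$, $\Ram(\cS)$ and $\cW(\cY,\cS)$, where $\cY\not\subset\cS$ runs over the components of the $\Sigma^e$ and the $\cX^e$ with $e\geq d$.
\end{enumerate}
By Section~\ref{sec:operations} and Proposition~\ref{verdier}, $\cD^{d-1}$ is adapted, of relative dimension at most $d-1$.

By the last claim of Lemma~\ref{images}, we have $\cD^0=\{0\}\times T$ and $\Sigma^0=S\times T$. A proper adapted subset of an axis is empty, so the sets in (1)--(3) are empty for $d=0$.

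Take as strata the connected components of
\[
\cD^d\setminus\cD^{d-1},\qquad\Sigma^d\setminus\Sigma^{d-1},\qquad\cX^d\setminus(\cX^{d-1}\cup\Sigma).
\]
The strata of the first two kinds are manifolds of dimension $d+1$ on which $t$ is a submersion. By (2) and (3), every other stratum satisfies $(w)$ along them. On a stratum of the second kind, $F$ is a locally injective map to a manifold of the same dimension, hence a local biholomorphism. So Thom's condition along such a stratum is vacuous.

Outside $\Sigma$, the map $F$ is a submersion and the strata are the preimages of the strata of the target. Hence $(w)$ and Thom's condition also hold along the strata of the third kind, and $t$ is a submersion on them.
\end{proof}

\begin{remark}
The proof only uses the maps $h_t$ and $k_t$ for one sequence $t_i\to0$. It does use that their Lipschitz constants are bounded and, when the source is singular, that $h_t$ preserves the norm of the equations up to a constant. We do not know whether these two hypotheses can be dropped. Nor do we settle the analogous question for families of analytic sets given without a mapping.
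\end{remark}

The first corollary is a metric version, for families of mappings, of Zariski's multiplicity question.

\begin{corollary}\label{equimult}
With the hypotheses of Theorem~\ref{main}, each irreducible component of the image of $F$ if $n<p$, or of its discriminant if $n\geq p$, has constant multiplicity and constant polar multiplicities along $\{0\}\times T$.
\end{corollary}

\begin{proof}
These are components of $\cD^n$ and of $\cD^{p-1}$, respectively. So their regular parts satisfy Whitney's conditions along $\{0\}\times T$. These conditions imply the constancy of the multiplicity \cite{Hironaka} and of the polar multiplicities \cite[Chapter V]{Teissier}.
\end{proof}

For finite mappings, it is enough to control the distances between points of the image.

\begin{corollary}
Let $f_t\colon(\CC^n,S)\to(\CC^p,0)$ be a family of finite map germs. Suppose that there are $h_t$ and $L$ as in Definition~\ref{deflip} such that
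\[
L^{-1}|f_0(x)-f_0(x')|\leq|f_t(h_t(x))-f_t(h_t(x'))|\leq L\,|f_0(x)-f_0(x')|
\]
for all $x,x'\in U$. Then the family is Whitney equisingular.
\end{corollary}

\begin{proof}
The map $h_t$ induces an $L$-bi-Lipschitz bijection $\kappa_t\colon f_0(U)\to f_t(h_t(U))$. Extend $\kappa_t$ and its inverse to maps $\alpha_t,\beta_t\colon\CC^p\to\CC^p$ with a Lipschitz constant independent of $t$. We use a classical device (see \cite{BFJ}) and put
\[
k_t(y,y')=\big(y'+\alpha_t(y),\ y-\beta_t(y'+\alpha_t(y))\big).
\]
These are uniformly bi-Lipschitz homeomorphisms of $\CC^{2p}$, and $k_t(y,0)=(\kappa_t(y),0)$ on $f_0(U)$. So Theorem~\ref{main} applies to $(f_t,0)$. The image $\cD^n$ is a union of strata, and we add its complement in $\CC^p\times T$ as a stratum.
\end{proof}

In corank one, the conclusion holds for the stratification by stable types. We use the notation of \cite{GN2} for the sequences of image Milnor numbers of the transverse slices.

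\begin{corollary}\label{mustar}
Let $f_t\colon(\CC^n,S)\to(\CC^{n+1},0)$ be a bi-Lipschitz trivial family of $\eqA$-finite germs of corank one. Then the family is excellent, its stratification by stable types is Whitney regular, and the sequences $\mu_I^*(f_t)$ and $\tilde\mu_I^*(D^2(f_t),\pi)$ are constant.
\end{corollary}

\begin{proof}
By Theorem~\ref{main} and Thom's second isotopy lemma, $F$ is topologically trivial along every stratum. In particular, $\mu_I(f_t)$ is constant. The image Milnor number is conserved in deformations and vanishes only for stable germs (see \cite{GN1} for these facts). Hence $f_t$ is stable away from the origin.

A stable type of corank one is determined by the multiplicities of its branches. The multiplicity of a branch is the largest number of points of that branch in a nearby fibre. So the stable type is constant on each of our strata. There are no $0$-stable singularities off the origin, since the only one-dimensional stratum of the target is $\{0\}\times T$. Thus the family is excellent.

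The stratification by stable types is Whitney regular away from the axes. Each of its strata has a dense open subset which is a union of our strata, so it satisfies $(w)$ along the axes as well. The constancy of the two sequences now follows from the main theorem of \cite[Section 6]{GN2}, which states that it is equivalent to this regularity.
\end{proof}

We end by showing that the converse of Theorem~\ref{main} is false.

\begin{example}\label{converse}
Consider the family $f_t\colon(\CC^2,0)\to(\CC^3,0)$ given by
\[
f_t(x,y)=(x,\ y^3+tx^2y,\ y^4+x^2y^2+x^3y).
\]
Its double point curve is defined by a form of degree six. For $t=0$ this form is
\[
\big(y^3+(1+\omega)x^2y+x^3\big)\big(y^3+(1+\omega^2)x^2y+x^3\big),\qquad\omega=e^{2\pi i/3},
\]
which is reduced. So, for small $t$, the curve consists of six distinct lines, and $f_t$ is $\eqA$-finite. The transverse slice is a plane branch with semigroup $\langle3,4\rangle$. The Milnor numbers of these two curves are constant, so the family is Whitney equisingular by \cite{MNP}.

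Let $\sigma_t(z)$ be the lower limit of $|f_t(z')-f_t(z)|/|z'-z|$ as $z'\to z$. A bi-Lipschitz $\eqA$-equivalence preserves this function up to a bounded factor. Here it is comparable to
\[
|3y^2+tx^2|+|4y^3+2x^2y+x^3|.
\]
For any $C>0$, the volume of the set $\{|z|\leq r,\ \sigma_t(z)\leq Cr^{5/2}\}$ is of order $r^{9/2}$ if $t=0$, and it is $O(r^5|\log r|)$ if $t\neq0$. Hence no $f_t$ with $t\neq0$ is bi-Lipschitz $\eqA$-equivalent to $f_0$.
\end{example}

\end{document}
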